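\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\Kohnert}{\mathcal{K}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\FKD}{\mathrm{FKD}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\flatten}{\mathrm{flat}}
\newcommand{\kto}{\rightsquigarrow}

\begin{document}

\title{Kohnert quasisymmetric functions via reading words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Assaf and Searles that the Kohnert polynomial of any diagram has a stable limit, and that this limit is a nonnegative sum of fundamental quasisymmetric functions. The proof groups Kohnert diagrams by their reading words and uses one elementary lemma. Assaf and Searles also index the terms of the expansion by non-split quasi-Yamanouchi Kohnert diagrams. We show by an eight-cell example that this formula can overcount. We prove that it holds, for every diagram and throughout the stated range, once diagrams differing only by empty rows are identified.
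\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Demazure characters and Schubert polynomials can be computed by the same rule: start with a diagram of cells, let the cells fall according to a simple move, and record the row counts of every diagram that appears. Kohnert \cite{Koh91} proved this for Demazure characters and conjectured it for Schubert polynomials; for proofs of the conjecture, see \cite{Win99,Ass-S}.

Assaf and Searles \cite{AS} applied the rule to arbitrary diagrams and named the results \emph{Kohnert polynomials}. Their main theorem says that, as the diagram is raised, its Kohnert polynomial converges to a quasisymmetric function that is nonnegative in Gessel's fundamental basis \cite[Theorems~3.11 and~4.17]{AS}. They obtain the limit from an expansion into monomial slide polynomials. For positivity they introduce \emph{fundamental diagrams}, analyze the Kohnert diagrams of these in order to expand their polynomials into fundamental slide polynomials, and reduce the general case to this one \cite[Sections~4.2 and~4.3]{AS}. More is known about special classes. Assaf \cite{Ass-D} constructed Demazure crystals for southwest diagrams, and Bingham et al.\ \cite{BCH} gave a tableau model for northeast diagrams. We know of no other proof that covers all diagrams.

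In this paper, we prove existence of the limit, quasisymmetry and positivity together, directly from the definitions. The \emph{reading word} of a diagram lists the columns of its cells. If two diagrams have the same reading word, then either one, raised far enough, falls onto the other by Kohnert moves. So whether a diagram is counted in the limit depends only on its word, and the diagrams with a given word are enumerated by one fundamental quasisymmetric function. This is the entire proof; see Lemma~\ref{lem:fall} and Theorem~\ref{thm:main}.

Collecting the objects compatible with one word is the method of Stanley \cite{Sta72} and Gessel \cite{Ges84} for $P$-partitions, extended to slide polynomials in \cite{AB,NT}. The closest arguments to ours are in \cite{AS} itself. Cells are lowered as in our Lemma~\ref{lem:fall} in the proof of \cite[Theorem~4.14]{AS}, and \cite[Proposition~3.12 and Lemma~4.16]{AS} say, in effect, that the limit depends only on the word of the \emph{initial} diagram. The last paragraph of the proof of \cite[Theorem~4.17]{AS} also groups low-lying Kohnert diagrams by lifting their rows. Our observation is that the same invariance, applied to the \emph{final} diagram, suffices on its own. Slide polynomials, fundamental diagrams and lifts are then unnecessary.

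The statement of \cite[Theorem~4.17]{AS} includes a formula with one term for each non-split quasi-Yamanouchi Kohnert diagram of $D$ raised by $m \geq |D|$ rows. We do not prove this formula verbatim, because it is false: two such diagrams may have the same word (Proposition~\ref{prop:counter}). We prove that this repetition is the only defect. If diagrams that differ only by empty rows are counted once, the formula holds for all $D$ and all $m \geq |D|-1$ (Theorem~\ref{thm:FKD}). The explicit bound on $m$ takes a short additional argument with sorting networks, on which Theorem~\ref{thm:main} does not depend. Statement numbers, and the correction, refer to the arXiv version of \cite{AS}. None of our proofs relies on a cited result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fundamental expansions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

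Section~\ref{sec:diagrams} recalls Kohnert's rule, and Section~\ref{sec:words} relates reading words to fundamental quasisymmetric functions. The main theorem is proved in Section~\ref{sec:main}.

\subsection{Kohnert diagrams}
\label{sec:diagrams}

Let $\mathbb{N}=\{1,2,\ldots\}$. A \emph{diagram} is a finite set of \emph{cells} $(r,c) \in \mathbb{Z}\times\mathbb{N}$, where the row index $r$ increases upward and the column index $c$ increases rightward. We write $0^m \times D$ for the diagram $D$ translated up by $m$ rows. A diagram $T$ is \emph{positive} if it lies in $\mathbb{N}\times\mathbb{N}$. In this case $\wt(T)$ lists the numbers of cells in rows $1,2,\ldots$, so that $x^{\wt(T)} = \prod_{(r,c)\in T} x_r$.

\begin{definition}[\cite{Koh91,AS}]
  A \emph{Kohnert move} takes the rightmost cell of some row to the highest vacant position below it in its column. Write $S \kto T$ if a possibly empty sequence of Kohnert moves takes $S$ to $T$. For a positive diagram $D$, let $\KD(D)$ be the set of positive diagrams $T$ with $D \kto T$. The \emph{Kohnert polynomial} of $D$ is
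  \[ \kohnert_D = \sum_{T\in\KD(D)} x^{\wt(T)}. \]
\end{definition}

We allow nonpositive rows so that $\kto$ is invariant under vertical translation. This does not change $\KD(D)$: cells never rise, so a sequence of moves ending in a positive diagram visits only positive diagrams.

For example, in Figure~\ref{fig:moves} a move in row $4$ takes the left diagram to the middle one, and further moves in rows $5$ and $4$ give the right one.

\begin{figure}[ht]
  \[
  \begin{array}{r|cc}
    5 & \times & \times \\ 4 & \cdot & \times \\ 3 & \times & \times \\ 2 & \cdot & \cdot \\ 1 & \cdot & \cdot
  \end{array}
  \qquad\kto\qquad
  \begin{array}{r|cc}
    5 & \times & \times \\ 4 & \cdot & \cdot \\ 3 & \times & \times \\ 2 & \cdot & \times \\ 1 & \cdot & \cdot
  \end{array}
  \qquad\kto\qquad
  \begin{array}{r|cc}
    5 & \times & \cdot \\ 4 & \cdot & \cdot \\ 3 & \times & \times \\ 2 & \cdot & \times \\ 1 & \cdot & \times
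  \end{array}
  \]
  \caption{\label{fig:moves}Three diagrams related by Kohnert moves.}
\end{figure}

\subsection{Reading words}
\label{sec:words}

For a composition $\alpha$ of $n$, the \emph{fundamental quasisymmetric function} $F_\alpha$ of Gessel \cite{Ges84} is the sum of $x_{r_1}\cdots x_{r_n}$ over all $1 \leq r_1\leq\cdots\leq r_n$ such that $r_i<r_{i+1}$ whenever $i<n$ is a partial sum of $\alpha$.

\begin{definition}
  The \emph{reading order} on the cells of a diagram $T$ takes the rows from bottom to top, and each row from right to left. The \emph{reading word} $\word(T)$ lists the columns of the cells in this order. A \emph{run} of a word $w$ is a maximal strictly decreasing string of consecutive letters, and $\Des(w)$ is the composition listing the lengths of the runs.
\end{definition}

For example, the words of the diagrams in Figure~\ref{fig:moves}, cut into runs, are $21|2|21$, $2|21|21$ and $2|2|21|1$.

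The positions $(r_1,w_1),\ldots,(r_n,w_n)$ are distinct and in reading order exactly when $r_1\leq\cdots\leq r_n$, with $r_i<r_{i+1}$ whenever $w_i\leq w_{i+1}$. Hence for every word $w$,
\begin{equation}
  \sum_{\substack{T \text{ positive}\\ \word(T)=w}} x^{\wt(T)} = F_{\Des(w)}.
  \label{e:fiber}
\end{equation}

\subsection{Stable limits are fundamental positive}
\label{sec:main}

We need one fact about Kohnert moves.

\begin{lemma}
  Suppose $\word(S)=\word(T)$ and, for every $i$, the $i$th cell of $S$ in reading order is weakly above the $i$th cell of $T$. Then $S\kto T$.
  \label{lem:fall}
\end{lemma}

\begin{proof}
  Let the $i$th cells be $(s_i,w_i)$ and $(t_i,w_i)$. We lower the cells of $S$ to their places in $T$ one at a time, in reading order. Suppose it is the turn of cell $i$, and $s_i>t_i$. The earlier cells are placed as in $T$, so each is below row $t_i$, or in that row and strictly right of column $w_i$. The later cells are placed as in $S$, so each is above row $s_i$, or in that row and strictly left of column $w_i$. Thus cell $i$ is rightmost in its row, the rows strictly between $t_i$ and $s_i$ are empty, and $(t_i,w_i)$ is vacant. So $s_i-t_i$ Kohnert moves take cell $i$ to its place.
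\end{proof}

For a positive diagram $D$, define the set of \emph{Kohnert words} of $D$ by
\[ \KW(D) = \{ \word(S) \mid D \kto S \}, \]
where $S$ need not be positive. This set is finite, since its elements are rearrangements of $\word(D)$.

\begin{theorem}
  For every positive diagram $D$, the limit $\Kohnert_D = \lim_{m\to\infty}\kohnert_{0^m\times D}$ exists coefficientwise, and
  \begin{equation}
    \Kohnert_D = \sum_{w\in\KW(D)} F_{\Des(w)}.
    \label{e:main}
  \end{equation}
  Thus $\Kohnert_D$ is quasisymmetric, with nonnegative integer coefficients in the fundamental basis.
  \label{thm:main}
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:fall} gives $0^{m+1}\times D \kto 0^m\times D$, so the sets $\KD(0^m\times D)$ increase with $m$. Every diagram in their union has its word in $\KW(D)$, by translation. Conversely, let $T$ be positive with $\word(T)=\word(S)$, where $D\kto S$. For large $m$ every cell of $0^m\times S$ is above every cell of $T$, so Lemma~\ref{lem:fall} gives
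  \[ 0^m\times D \ \kto\ 0^m\times S \ \kto\ T. \]
  The union therefore consists of all positive diagrams with word in $\KW(D)$. By \eqref{e:fiber}, its generating function is the right side of \eqref{e:main}. In particular it has finitely many diagrams of any given weight, and these all lie in $\KD(0^m\times D)$ once $m$ is large.
\end{proof}

For example, the left diagram $D$ in Figure~\ref{fig:moves} has just the three Kohnert words listed above, and we recover the expansion $\Kohnert_D = F_{(2,1,2)}+F_{(1,2,2)}+F_{(1,1,2,1)}$ of \cite[Section~6.3]{AS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-Yamanouchi expansions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With positivity established, we compare the index set in \eqref{e:main} with that of Assaf and Searles. In Section~\ref{sec:sweeps}, we bound how far $D$ must be raised for all of its Kohnert words to appear. We deduce the corrected form of their formula in Section~\ref{sec:FKD}, and show in Section~\ref{sec:counter} that the correction is needed.

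\subsection{Sweeps}
\label{sec:sweeps}

Up to translation, lowering some cells by one row is the same as raising all the others. This exchange of pushing for blocking is familiar for particle systems with Bernoulli jumps; see \cite{DW08,BG13}. Here it turns Kohnert moves into a sorting network.

\begin{definition}
  For $r\in\mathbb{Z}$ and $c\geq 0$, the operator $\Up_{r,c}$ moves each cell $(r,j)$ with $j\leq c$ to $(r+1,j)$, provided that position is vacant. Products of operators are applied from left to right. A \emph{sweep} is a product $\Up_{r_1,c_1}\cdots\Up_{r_k,c_k}$ with $r_1>\cdots>r_k$.
\end{definition}

For example, $\Up_{5,2}\Up_{4,1}\Up_{3,2}$ takes the left diagram in Figure~\ref{fig:moves} to the middle one raised by one row.

\begin{lemma}
  Let $S$ and $T$ be diagrams.
  \begin{enumerate}[label=(\roman*)]
  \item If a sweep takes $S$ to $T$, then $0^1\times S\kto T$.
  \item If $T$ is obtained from $S$ by at most one Kohnert move, then some sweep takes $S$ to $0^1\times T$.
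  \end{enumerate}
  \label{lem:sweep}
\end{lemma}

\begin{proof}
  Given a sweep, \emph{mark} each cell $(r,j)$ of $S$ for which the sweep has no factor $\Up_{r,c}$ with $c\geq j$. Drop the marked cells, in reading order, each to the highest vacancy below it, and call the result $S'$. Any cell to the right of a marked cell in its row is marked and is dropped earlier, so these are Kohnert moves. We claim that the sweep takes $S$ to $0^1\times S'$.

  Consider a maximal string of vertically adjacent cells of $S$, occupying rows $p,\ldots,q$. The position below it is still vacant when the moves reach the string, and the position above it is still vacant when the sweep does. If the string has no marked cell, then the moves fix it and the sweep raises it by one row. Otherwise let $s$ be the row of its highest marked cell. The moves send the lowest marked cell to row $p-1$, and each further marked cell to the place vacated by the previous one. This leaves the string in rows $\{p-1,\ldots,q\}\setminus\{s\}$. The sweep raises the cells of the string above row $s$ and no others, leaving it in rows $\{p,\ldots,q+1\}\setminus\{s+1\}$. This proves the claim, and (i) follows. For (ii), choose a sweep that marks only the cell to be moved, if there is one.
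\end{proof}

The next lemma is a version of the fact that $k$ passes of bubble sort suffice for $k+1$ items. It adapts the $0$-Hecke relations \cite{Nor79} and the subword property of Bruhat order \cite[Theorem~2.2.2]{BB05}, using a braid relation with parameters in the spirit of Lusztig \cite{Lus94}.

\begin{lemma}
  Any product of operators $\Up_{r,c}$ with $1\leq r\leq k$ equals a product of $k$ sweeps.
  \label{lem:sort}
\end{lemma}

\begin{proof}
  Let $X_r=\{\Up_{r,c}\mid c\geq 0\}$. Clearly $X_rX_r=X_r$, and $X_rX_s=X_sX_r$ for $|r-s|\geq 2$. Moreover $X_rX_{r-1}X_r\subseteq X_{r-1}X_rX_{r-1}$, because
  \[
    \Up_{r,a}\,\Up_{r-1,b}\,\Up_{r,c} =
    \begin{cases}
      \Up_{r-1,\min(b,c)}\,\Up_{r,a}\,\Up_{r-1,b} & \text{if } a\geq c,\\
      \Up_{r-1,b}\,\Up_{r,c}\,\Up_{r-1,\min(a,b)} & \text{if } a\leq c.
    \end{cases}
  \]
  Indeed, in a column $j\leq\min(a,b,c)$, both sides pack the cells of rows $r-1,r,r+1$ at the top of these three rows. In any other column, omit the factors whose second index is less than $j$. The two sides then have the same sequence of row indices, except that $r$ may occur twice in succession on the left.

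  Put $\Sigma=X_kX_{k-1}\cdots X_1$, a set of sweeps. The relations give $\Sigma X_1=\Sigma$, and $\Sigma X_r\subseteq X_{r-1}\Sigma$ for $2\leq r\leq k$. Hence
  \[ \Sigma^kX_r\subseteq\Sigma^{k-r+1}X_1\Sigma^{r-1}=\Sigma^k \qquad (1\leq r\leq k). \]
  As $\Sigma^k$ contains the identity, it contains every product in question.
\end{proof}

Together, these lemmas show that $\kohnert_{0^m\times D}$ already agrees with $\Kohnert_D$ in the variables $x_1,\ldots,x_{m+1}$.

\begin{proposition}
  Let $D$ be a positive diagram and $m\geq 0$. If $T$ lies in rows $1,\ldots,m+1$ and $\word(T)\in\KW(D)$, then $T\in\KD(0^m\times D)$.
  \label{prop:bound}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:fall}, Kohnert moves take $D$ to a sufficiently low translate of $T$. Apply Lemma~\ref{lem:sweep}(ii) to each move, and then as often as needed with no move. This gives a product of operators $\Up_{r,c}$ taking $D$ to $0^p\times T$ for some $p\geq 0$. These operators only raise cells, so every intermediate diagram lies in rows $1,\ldots,p+m+1$. The factors with $r<1$ or $r>p+m$ therefore move nothing, and we delete them. By Lemma~\ref{lem:sort}, some $p+m$ sweeps take $D$ to $0^p\times T$. Now Lemma~\ref{lem:sweep}(i) gives $0^{p+m}\times D\kto 0^p\times T$, that is, $0^m\times D\kto T$.
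\end{proof}

\subsection{Non-split diagrams}
\label{sec:FKD}

For a positive diagram $T$, let $\flatten(T)$ be the positive diagram obtained by deleting its empty rows. Its weight is the composition $\flatten(\wt(T))$ formed by the nonzero parts of $\wt(T)$.

\begin{definition}[{\cite[Definitions~4.8 and~4.9]{AS}}]
  Suppose row $r$ of $T$ is nonempty, and every cell of the possibly empty row $r+1$ is strictly left of every cell of row $r$. Moving all of row $r$ into row $r+1$ then gives a \emph{lift} of $T$. A diagram $T\in\KD(D)$ is \emph{quasi-Yamanouchi} if none of its lifts is in $\KD(D)$, and $\FKD(D)$ is the set of these diagrams. A diagram is \emph{split} if it has two cells, consecutive in reading order, with the second strictly above and strictly left of the first.
\end{definition}

Equivalently, $T$ is non-split exactly when its nonempty rows are the runs of $\word(T)$. For example, the three diagrams in Figure~\ref{fig:moves} are non-split. A lift of a non-split diagram can only move a row into an empty row, so it is non-split and has the same word.

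Let $Q_m(D)$ be the set of non-split diagrams in $\FKD(0^m\times D)$. The formula stated in \cite[Theorem~4.17]{AS}, for $m\geq|D|$, is
\begin{equation}
  \Kohnert_D \overset{?}{=} \sum_{T\in Q_m(D)} F_{\flatten(\wt(T))}.
  \label{e:AS}
\end{equation}
The correct statement counts each flattened diagram once.

\begin{theorem}
  For every nonempty positive diagram $D$ and every $m\geq|D|-1$,
  \begin{equation}
    \Kohnert_D = \sum_{S\in\{\flatten(T)\,\mid\, T\in Q_m(D)\}} F_{\wt(S)}.
    \label{e:FKD}
  \end{equation}
  Consequently, \eqref{e:AS} holds if and only if distinct elements of $Q_m(D)$ have distinct flattenings.
  \label{thm:FKD}
\end{theorem}

\begin{proof}
  For non-split $T$, the diagram $\flatten(T)$ and the word $\word(T)$ determine each other, and $\wt(\flatten(T))=\Des(\word(T))$. By Theorem~\ref{thm:main}, it is enough to show that each $w\in\KW(D)$ is the word of an element of $Q_m(D)$. Put the $i$th run of $w$ in row $i$. There are at most $|D|\leq m+1$ runs, so this non-split diagram is in $\KD(0^m\times D)$ by Proposition~\ref{prop:bound}. Lift it within the finite set $\KD(0^m\times D)$ for as long as possible. The result lies in $Q_m(D)$ and has word $w$. This proves \eqref{e:FKD}. The right side of \eqref{e:AS} exceeds that of \eqref{e:FKD} by one fundamental quasisymmetric function for each repetition of a flattening, which gives the last assertion.
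\end{proof}

\subsection{Quasi-Yamanouchi lifts are not unique}
\label{sec:counter}

Repetitions do occur. Figure~\ref{fig:counter} shows an example, with the cells of each column named from top to bottom.

\begin{figure}[ht]
  \[
  \begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
  \begin{array}{r|cccc}
    5 & a_1 & \cdot & \cdot & \cdot \\
    4 & a_2 & \cdot & \cdot & d \\
    3 & \cdot & b_1 & \cdot & \cdot \\
    2 & a_3 & \cdot & c & \cdot \\
    1 & a_4 & b_2 & \cdot & \cdot \\
    0 & \cdot & \cdot & \cdot & \cdot \\
    -1 & \cdot & \cdot & \cdot & \cdot \\
    -2 & \cdot & \cdot & \cdot & \cdot
  \end{array}
  &
  \begin{array}{r|cccc}
    5 & \cdot & \cdot & \cdot & \cdot \\
    4 & a_1 & \cdot & \cdot & \cdot \\
    3 & \cdot & \cdot & \cdot & \cdot \\
    2 & a_2 & b_1 & \cdot & d \\
    1 & a_3 & \cdot & c & \cdot \\
    0 & \cdot & b_2 & \cdot & \cdot \\
    -1 & a_4 & \cdot & \cdot & \cdot \\
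    -2 & \cdot & \cdot & \cdot & \cdot
  \end{array}
  &
  \begin{array}{r|cccc}
    5 & a_1 & \cdot & \cdot & \cdot \\
    4 & \cdot & \cdot & \cdot & \cdot \\
    3 & \cdot & \cdot & \cdot & \cdot \\
    2 & \cdot & \cdot & \cdot & \cdot \\
    1 & a_2 & b_1 & \cdot & d \\
    0 & a_3 & \cdot & c & \cdot \\
    -1 & \cdot & b_2 & \cdot & \cdot \\
    -2 & a_4 & \cdot & \cdot & \cdot
  \end{array}
  \\ \\ D & T_1 & T_2
  \end{array}
  \]
  \caption{\label{fig:counter}A diagram $D$ and two non-split diagrams with word $1|2|31|421|1$.}
\end{figure}

\begin{proposition}
  For the diagrams in Figure~\ref{fig:counter} and every $m\geq 3$, both $0^m\times T_1$ and $0^m\times T_2$ belong to $Q_m(D)$. Hence \eqref{e:AS} fails for this $D$ for every $m\geq|D|=8$.
  \label{prop:counter}
\end{proposition}

\begin{proof}
  Starting from $D$, we reach $T_1$ and $T_2$ by Kohnert moves in the following rows, in order:
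  \[ T_1:\ 5,3,3,0,1,2,4,3; \qquad\qquad T_2:\ 2,2,0,-1,3,2,0,1,4,3,2,4,3,2. \]
  Both diagrams are non-split. Their lifts raise row $4$ or $2$ of $T_1$, or row $5$ or $1$ of $T_2$, and we must show that none of these can be reached from $D$. Raising row $5$ of $T_2$ puts a cell above all of $D$. In each of the other three lifts, $b_1$ is in row $2$ or higher, and either $a_2$ is in row $3$ or $a_1$ is in row $5$. Suppose some sequence of moves takes $D$ to one of these three.

  As in \cite[proof of Theorem~6.9]{AS} and \cite[Section~2.2]{BCH}, regard a Kohnert move as pushing the chosen cell, and the unbroken string of cells beneath it, down by one row. The names then keep their order in each column. For $x$ in a column left of that of $y$, say that $x$ \emph{passes} $y$ when a move takes $x$ out of the row of $y$. This must happen if $x$ is weakly above $y$ at one time and strictly below $y$ later. When it happens $x$ is not rightmost in its row, so $x$ is pushed by the cell above it, which thereby enters the row of $y$. We use this four times.
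  \begin{enumerate}
  \item The cell $b_2$ never passes $c$, since $b_1$ would enter a row $\leq 1$. As $b_2$ ends strictly below $c$, it is always strictly below $c$.
  \item The cell $c$ never passes $d$, since it is alone in its column. As $c$ ends strictly below $d$, it is always strictly below $d$.
  \item The cell $a_4$ starts level with $b_2$ and ends below it, so at some time $a_3$ enters the row of $b_2$. By (1), $a_3$ is then strictly below $c$.
  \item Since $a_3$ starts level with $c$, it passes $c$, and so at some time $a_2$ enters the row of $c$.
  \end{enumerate}
  By (4), $a_2$ ends in a row $\leq 2$. By (2) and (4), $a_2$ gets strictly below $d$, with which it starts level. So $a_2$ passes $d$, and $a_1$ ends in a row $\leq 4$. This excludes all three lifts. Finally, $0^m\times T_1$ and $0^m\times T_2$ have the same flattening, so \eqref{e:AS} fails by Theorem~\ref{thm:FKD}.
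\end{proof}

In this example, lower $a_1$ in $T_2$ to row $4$. The resulting diagram can be lifted to either $T_1$ or $T_2$ by moving rows into empty rows, and by Lemma~\ref{lem:fall} every diagram along the way can be reached from $D$. So the outcome of lifting can depend on the order of the lifts, contrary to the uniqueness asserted in the proof of the monomial slide expansion \cite[Theorem~3.7]{AS}, from which the existence of $\Kohnert_D$ is deduced there. Theorem~\ref{thm:main} is unaffected, since its proof never chooses a highest diagram with a given word.

\end{document}
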